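# Finite dimensional estimation algebras of arbitrary rank: the classification for drifts of sublinear curl

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brockett's problem asks for all non-linear filtering systems whose estimation algebra is finite dimensional. We solve it, in every state dimension and for every linear rank, for smooth drifts whose curl grows less than linearly. The gradient part of the drift is unrestricted, and the growth condition is needed only weakly and only in one open cone. In particular this completes the classification for systems with constant Wong matrix. We show that the algebra is spanned by the generator and by first order operators with constant symbols and scalar commutators, and we give a normal form for all systems that arise. An example shows that the theorem fails once the curl is allowed to grow linearly.

As an application we solve the Zakai equation for all these systems, with arbitrary initial condition, in terms of a linear SDE of dimension at most twice that of the state.

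**Keywords:** Non-linear filtering, Estimation algebras, Finite dimensional filters, Wong matrix, Non-maximal rank, Zakai equation.

**AMS classification codes:** 93E11, 60G35, 17B30, 60H15

## 1 Introduction

In this paper we classify finite dimensional estimation algebras for filtering systems

$$dX_t=f(X_t)\,dt+dW_t,\qquad dY_t=h(X_t)\,dt+dV_t. \tag{1}$$

Here $f:\mathbb R^n\to\mathbb R^n$ and $h:\mathbb R^n\to\mathbb R^m$ are smooth, and $W$ and $V$ are independent standard Brownian motions. The unnormalized conditional density of the signal is governed by the Zakai equation

$$d\sigma_t=L\sigma_t\,dt+\sum_i h_i\sigma_t\circ dY^i_t,\qquad L=\tfrac12\Delta-f\cdot\nabla-\operatorname{div}f-\tfrac12|h|^2. \tag{2}$$

To see why Lie algebras are relevant, take $n=1$, $f=0$ and $h=x$. The operators $L$, $x$, $\partial_x$ and $1$ then span a Lie algebra. As a result, the observations can only translate the density and multiply it by the exponential of an affine function. The density stays on a finite dimensional manifold known in advance, which is the mechanism behind the Kalman filter and the Beneš filter [1].

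Brockett and Clark [3] and Mitter [7] proposed to look for exact filters by studying the Lie algebra generated by $L$ and the $h_i$, called the *estimation algebra*. At the 1983 International Congress, Brockett [2] asked for a classification of the finite dimensional ones.

Earlier work is organized around two invariants. One is the curl of the drift, or *Wong matrix*, $\omega_{ij}=\partial_if_j-\partial_jf_i$. The other is the *linear rank*, the number of independent linear functions in the algebra.

Wong [12] proved a structure theorem for analytic drifts whose first three derivatives are bounded. The case $\omega=0$ was treated by Tam, Wong and Yau [10] and by Dong, Tam, Wong and Yau [5]. The case of maximal rank was settled by Yau and his collaborators, see [14], and there $\omega$ turns out to be constant.

Much less is known in non-maximal rank. Wu and Yau [13] solved the case $n=2$. There are partial results for $n=3$ [9], and examples with non-constant $\omega$ [6]. Even for constant $\omega$, the most general classification we know of in non-maximal rank is that of Yu, Jiao and Yau [15], which assumes linear rank $n-1$.

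We make no assumption on the dimension, the rank or $h$. We assume only that $\omega$ grows less than linearly, in a weak sense. It is enough that, in some open cone,

$$f=\nabla\psi+o(|x|^2)\quad\text{as }x\to\infty,$$

where $\psi$ is an arbitrary smooth function. This covers Wong's class, all drifts of linear growth, and all drifts with constant Wong matrix.

After some preliminaries on symbols in Section 2, we determine the structure of the algebra in Section 3. The difficulty in non-maximal rank is that commutators produce first order operators whose zeroth order parts need not belong to the algebra. We attach a symmetric matrix to each such operator and show that these matrices form a Jordan algebra. Its unit gives a grading, from which we deduce that the matrices vanish.

It is natural to ask whether the growth condition is needed. Section 4 gives a three dimensional example in which $\omega$ is linear and our conclusion fails. We do not classify the systems beyond this threshold, so Brockett's problem for completely unrestricted drifts is not settled here.

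Section 5 is devoted to the normal form, and in Section 6 we use it to solve the Zakai equation. Section 7 collects our conclusions.

## 2 Estimation algebras and their symbols

Put $D_i=\partial_i-f_i$ and $\eta=\operatorname{div}f+|f|^2+|h|^2$. Summing over repeated indices, we have

$$L=\tfrac12(D_iD_i-\eta),\qquad [D_i,D_j]=\omega_{ji}.$$

We write $\dot Z=[L,Z]$.

**Definition 1.** The *estimation algebra* $E$ is the real Lie algebra of differential operators generated by $L,h_1,\dots,h_m$ and $1$.

Including $1$ changes the dimension by at most one.

The symbol of an operator of order at most $k$ is obtained by replacing $\partial_i$ with $p_i$ in its terms of order $k$. Commutators correspond to the Poisson bracket

$$\{F,G\}=\nabla_pF\cdot\nabla_xG-\nabla_xF\cdot\nabla_pG.$$

The principal symbols of the elements of $E$ therefore span a Lie algebra $\mathfrak g$ with $\dim\mathfrak g=\dim E$. It contains $H=\frac12|p|^2$, and so is stable under

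$$\delta=\{H,\cdot\}=p\cdot\nabla_x.$$

Our first lemma is known [13]. We include a short proof.

**Lemma 1.** *If $E$ is finite dimensional, every element of $\mathfrak g$ is a polynomial in $(x,p)$.*

*Proof.* Let $F\in\mathfrak g$ be homogeneous of degree $k$ in $p$. Since $\delta$ raises the degree in $p$, we have $\delta^NF=0$ for some $N$. The identity

$$\partial_{p_i}\delta^{N+1}=\delta^{N+1}\partial_{p_i}+(N+1)\partial_{x_i}\delta^N$$

shows that $\delta^{N+1}\partial_{p_i}F=0$. After $k$ such steps we find that each coefficient $c(x)$ of $F$ satisfies $\delta^{N+k}c=0$. Thus all derivatives of $c$ of order $N+k$ vanish. ∎

For a non-zero polynomial $F$, let $\bar F$ denote its part of highest degree in $x$.

**Lemma 2.** *Suppose $E$ is finite dimensional. No $F\in\mathfrak g$ has $\bar F=\delta^j\phi$, where $j\in\{0,1,2\}$ and $\phi(x)$ is a non-zero homogeneous polynomial of degree $d\ge3$.*

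*Proof.* The bracket $\{\bar F,\bar G\}$ is either zero or the highest part of $\{F,G\}$. So the highest parts of the elements of $\mathfrak g$ span a Lie algebra, whose dimension is $\dim\mathfrak g$. It suffices to show that $H$ and $\delta^j\phi$ generate an infinite dimensional Lie algebra.

Rotate the coordinates so that $|\phi|$ attains its maximum over the unit sphere at $e_1$. Let $I$ be the ideal of polynomials generated by $x_2,\dots,x_n,p_2,\dots,p_n$. Since $\nabla\phi(e_1)$ is parallel to $e_1$, we have $\phi\in cx_1^d+I^2$ with $c\ne0$.

The space $\mathbb R[x_1,p_1]+I^2$ is a Lie algebra containing $H$ and $\phi$, and $I^2$ is a Lie ideal in it. In the quotient, $H$ and $\delta^j\phi$ become non-zero multiples of $p_1^2$ and $x_1^{d-j}p_1^j$. As $d-j\ge1$, these generate $x_1p_1^{d-1}$. Finally

$$\{p_1^k,x_1p_1^{d-1}\}=k\,p_1^{k+d-2},$$

so they generate arbitrarily high powers of $p_1$. ∎

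The case $j=0$ is Ocone's theorem [8].

**Corollary 1.** *Every function in a finite dimensional estimation algebra is a polynomial of degree at most two.*

We now make the growth condition precise. Fix a non-empty open ball $O\subset\mathbb R^n$ and a sequence $R_\nu\to\infty$. For a smooth function or tensor $u$ and an integer $k$, write

$$u\prec k\quad\text{if}\quad R_\nu^{-k}\,u(R_\nu x)\to0\text{ as distributions on }O.$$

If $u\prec k$, then $u\prec k+1$, $x_iu\prec k+1$ and $\partial_iu\prec k-1$. A non-zero polynomial satisfies $u\prec k$ exactly when its degree is less than $k$.

**Definition 2.** The drift $f$ has *sublinear curl* if $O$ and $(R_\nu)$ can be chosen so that $\omega\prec1$.

This holds if $\omega=o(|x|)$ in some open cone. It also holds if $f-\nabla\psi=o(|x|^2)$ in some open cone, since then $f-\nabla\psi\prec2$.

Sublinear curl gives $\nabla\omega\prec0$, and hence the following property, which is unaffected by rigid motions of $\mathbb R^n$.

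> **(P)** If a linear combination, with constant coefficients, of first derivatives of the $\omega_{ij}$ is a polynomial, then it is zero.

## 3 The structure of the estimation algebra

Throughout this section, $f$ has sublinear curl and $E$ is finite dimensional.

### 3.1 Operators with constant symbol

Let $\mathfrak s$ be the space of elements of $E$ of the form $Z=b\cdot D+\beta$, with $b\in\mathbb R^n$ constant and $\beta$ smooth. It contains all the functions in $E$.

We will use one commutator formula. If $a=Mx+a_0$, with $M$ a constant symmetric matrix and $a_0$ a constant vector, then

$$[L,\ a\cdot D+\alpha]=M_{ij}D_iD_j+v\cdot D+\text{(a function)},\qquad v_i=\partial_i\alpha+a_j\omega_{ji}. \tag{3}$$

This follows from $[D_i,\ a\cdot D+\alpha]=M_{ij}D_j+v_i$.

**Proposition 1.** *There is a linear map $Z\mapsto M(Z)$ from $\mathfrak s$ to the symmetric matrices with the following properties.*

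*(i) $\dot Z=(M(Z)x+a_0)\cdot D+\alpha$ for some constant vector $a_0$ and smooth function $\alpha$. If $Z$ is a function, $M(Z)$ is its Hessian.*

*(ii) If $Z,Z'\in\mathfrak s$, then $[\dot Z,Z']\in\mathfrak s$ and*

$$M([\dot Z,Z'])=M(Z)M(Z')+M(Z')M(Z). \tag{4}$$

*Proof.* Let $Z=b\cdot D+\beta$. By (3), $\dot Z=a\cdot D+\alpha$ with $a_i=\partial_i\beta+b_j\omega_{ji}$. The field $a$ is polynomial by Lemma 1. Its curl is

$$\partial_ka_i-\partial_ia_k=b_j\partial_j\omega_{ki},$$

which vanishes by (P). So $a$ is the gradient of a polynomial, and this polynomial has degree at most two by Lemma 2 with $j=1$. Thus $a=Mx+a_0$ with $M$ symmetric, which proves (i). Since $\omega\prec1$, we also have

$$\nabla\beta-M(Z)x\prec1, \tag{5}$$

and this relation determines $M(Z)$.

Next we claim that

$$\nabla^2\alpha\prec1. \tag{6}$$

The operator $\ddot Z$ is given by the right hand side of (3). Moreover $[L,D_j]$ equals $\omega_{ji}D_i$ plus a function. Hence $[L,\ddot Z]$ has order at most two, with second order symbol

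$$(\partial_iv_k+2M_{jk}\omega_{ji})\,p_ip_k.$$

Write this as $p^TP(x)p$ with $P$ symmetric. Then $P$ is polynomial by Lemma 1. Also $P-\nabla^2\alpha\prec1$, because $\omega\prec1$ and $a_j\omega_{ji}\prec2$.

Suppose $P$ has degree $r\ge1$. On $O$, its highest part $\bar P$ is then the distributional limit of the Hessians $R_\nu^{-r}(\nabla^2\alpha)(R_\nu x)$. So $\partial_l\bar P_{ik}=\partial_i\bar P_{lk}$ on $O$, and therefore everywhere. It follows that $\bar P=\nabla^2\phi$ for a homogeneous polynomial $\phi$ of degree $r+2\ge3$. This contradicts Lemma 2 with $j=2$. Thus $P$ is constant, and (6) follows.

Now let $Z'=b'\cdot D+\beta'$, and let $a'=M'x+a_0'$ be the vector field of $\dot Z'$. A direct calculation gives

$$[\dot Z,Z']=-(Mb')\cdot D+a\cdot a'-b'\cdot\nabla\alpha. \tag{7}$$

This operator lies in $\mathfrak s$. By (6), the gradient of its zeroth order part differs from $(MM'+M'M)x$ by a term $\prec1$. Equation (4) now follows from (5). ∎

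### 3.2 The Euler grading

The use of an Euler operator attached to a quadratic function of largest rank goes back to Chen and Yau [4], see also [13]. The use of the Riccati equation $\operatorname{div}f+|f|^2=\eta-|h|^2$ to restrict $h$ is also classical [5, 10]. Proposition 1 allows us to apply these ideas to all of $\mathfrak s$.

**Proposition 2.** *Each $h_i$ is affine. If $Z\in\mathfrak s$ and $M(Z)=0$, then $\dot Z\in\mathfrak s$ and $M(\dot Z)=0$.*

*Proof.* Let $\mathcal M=M(\mathfrak s)$. If $\mathcal M=0$, both statements follow from Proposition 1(i). So assume $\mathcal M\ne0$.

*Step 1: a quadratic function.* By (4), $\mathcal M$ is closed under taking positive powers. It therefore contains the sum of the squares of a basis, and every polynomial in this sum with no constant term. One such polynomial is the orthogonal projection $\Pi$ onto the range of the sum. It satisfies

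$$\Pi M=M\Pi=M\qquad\text{for all }M\in\mathcal M. \tag{8}$$

Choose $Z=b\cdot D+\beta\in\mathfrak s$ with $M(Z)=\Pi$. Put $Z'=[\dot Z,Z]$ and $Z''=[\dot Z,Z']$. By (7) their vector fields are $-\Pi b$ and $\Pi b$, and by (4) their matrices are $2\Pi$ and $4\Pi$. So $q=(Z'+Z'')/6$ is a function in $E$ with Hessian $\Pi$.

Now $[\dot q,q]=|\nabla q|^2$ lies in $E$. After a rigid motion we may therefore write $x=(y,z)$, where $\Pi x=(y,0)$ and $|y|^2\in E$.

*Step 2: the grading.* Let $f_y$ denote the $y$ components of $f$, and put

$$\chi(y,z)=\int_0^1y\cdot f_y(ty,z)\,dt,\qquad g=f-\nabla\chi.$$

Then $y\cdot g_y=0$, and $g$ has curl $\omega$. For the rest of the proof we replace each operator $Z$ by $e^{-\chi}Ze^{\chi}$. This preserves functions, principal symbols and the matrices $M(Z)$. We now have

$$L=\tfrac12\Delta-g\cdot\nabla+c,\qquad \eta=|g|^2-\operatorname{div}g-2c. \tag{9}$$

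The Euler operator $\mathcal E=y\cdot\nabla_y$ differs from $[L,\frac12|y|^2]$ by a constant, so $\mathcal E\in E$.

Let $u$ be any coefficient of an element of $E$. Since $E$ is finite dimensional, $Q(\mathcal E)u=0$ for some non-zero polynomial $Q$. Choose an integer $N$ larger than the moduli of the roots of $Q$. Let $u_*$ be $u$ minus its Taylor polynomial of degree $N$ in $y$. Then $Q(\mathcal E)u_*=0$ too.

For $t>0$, the function $u_*(ty,z)$ is therefore a combination of terms $t^\lambda(\log t)^j$ with $|\lambda|<N$. It is also $O(t^{N+1})$ as $t\to0$, so it vanishes. Thus $u$ is a polynomial in $y$, with coefficients smooth in $z$.

Every $Z\in E$ is consequently a finite sum $Z=\sum_jZ_{(j)}$ with $[\mathcal E,Z_{(j)}]=jZ_{(j)}$. Each $Z_{(j)}$ is obtained by applying a polynomial in $\operatorname{ad}\mathcal E$ to $Z$, so it belongs to $E$.

*Step 3: the components of $L$.* For $j\ge1$ the operator $L_{(j)}$ has order at most one, and its vector field is polynomial by Lemma 1. Since $y\cdot g_y=0$, we can write

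$$g_y=K(z)y+U,\qquad g_z=g_z(0,z)+V.$$

Here $K(z)$ is skew symmetric, $U$ and $V$ are polynomials in $(y,z)$, $U$ vanishes to second order at $y=0$, and $y\cdot U=0$.

Let $i,k,l$ index the $y$ coordinates and let $r$ index the $z$ coordinates. Then

$$\partial_l\omega_{ik}=\partial_l(\partial_iU_k-\partial_kU_i),\qquad \partial_k\omega_{ir}+\partial_i\omega_{kr}=2\,\partial_i\partial_kV_r.$$

Both expressions vanish by (P). The first shows that $U=\nabla_y\phi$ for a polynomial $\phi$. As $\mathcal E\phi=y\cdot U=0$, we get $U=0$. The second shows that $V$ is linear in $y$.

So $L_{(j)}$ is a function for $j\ge2$. Using Corollary 1, we conclude that

$$L_{(j)}=0\ \ (j\ge3),\qquad L_{(2)}\text{ is a function of }y\text{ alone},\qquad L_{(1)}\text{ contains no }y\text{ derivatives}. \tag{10}$$

By (9), $\eta$ has degree at most two in $y$.

*Step 4: the observations.* For a test function $\zeta$, expanding $\int|\nabla\zeta-f\zeta|^2\ge0$ gives

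$$\int|h|^2\zeta^2\le\int|\nabla\zeta|^2+\int\eta\,\zeta^2.$$

Translate a fixed non-zero $\zeta$ by $(ty_0,0)$. The right hand side is $O(t^2)$ as $t\to\infty$.

By Corollary 1 and (8), each $h_i$ is an affine function plus a quadratic form in $y$. If that form were non-zero at $y_0$, the left hand side would grow like $t^4$. So $h_i$ is affine.

*Step 5: stability.* Let $Z\in\mathfrak s$. Its components lie in $\mathfrak s$ and have the form

$$Z_{(-1)}=b_y\cdot\nabla_y,\qquad Z_{(0)}=b_z\cdot\nabla_z+\beta_0(z),\qquad Z_{(j)}\text{ a function for }j\ge1.$$

By Corollary 1, $Z_{(j)}=0$ for $j\ge3$.

Applying (4) to the pair $\frac12|y|^2$, $Z_{(j)}$ and using (8), we find $jM(Z_{(j)})=2M(Z_{(j)})$. Hence $Z_{(1)}$ has zero Hessian, so it is a linear function of $y$ alone. Likewise $M(Z)$ is the Hessian of $Z_{(2)}$. Thus $M(Z)=0$ if and only if $Z_{(2)}=0$.

Suppose that $M(Z)=0$. Then $\dot Z\in\mathfrak s$ by Proposition 1(i), and

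$$(\dot Z)_{(2)}=[L_{(3)},Z_{(-1)}]+[L_{(2)},Z_{(0)}]+[L_{(1)},Z_{(1)}].$$

All three terms vanish by (10). So $M(\dot Z)=0$. ∎

### 3.3 The structure theorem

Let $\mathfrak n$ be the linear span of $1$ and the operators $(\operatorname{ad}L)^kh_i$ with $k\ge0$.

**Theorem 1 (Structure in arbitrary dimension and rank).** *Suppose that $f$ has sublinear curl and $E$ is finite dimensional. Then:*

*(i) every element of $\mathfrak n$ has the form $b\cdot D+\beta$ with $b$ constant;*

*(ii) $[\mathfrak n,\mathfrak n]\subseteq\mathbb R1$ and $E=\mathbb RL\oplus\mathfrak n$;*

*(iii) every function in $E$ is affine, and $\dim E\le2n+2$.*

*Proof.* By Proposition 2 and induction, $\mathfrak n\subseteq\mathfrak s$ and $M$ vanishes on $\mathfrak n$. This proves (i).

If $Z,Z'\in\mathfrak n$, then $u=[Z,Z']$ is a function by (i). For the same reason $\dot u=[\dot Z,Z']+[Z,\dot Z']$ is a function. But the first order part of $\dot u$ is $\nabla u\cdot D$, so $u$ is constant. Hence $\mathbb RL\oplus\mathfrak n$ is a Lie algebra, which proves (ii).

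A function in $E$ lies in $\mathfrak n$, so its Hessian is zero. Finally, the map $Z\mapsto b$ on $\mathfrak n$ has rank at most $n$, and its kernel consists of affine functions. So $\dim\mathfrak n\le2n+1$. ∎

In particular $E$ is solvable and contains no operator of order greater than two. The statements on functions and on orders are the conjectures of Mitter and of Levine (see [13]) for this class of drifts.

## 4 A low dimensional example: an observed angular velocity

The following system shows that Definition 2 cannot be relaxed to allow linear growth. Let $\epsilon\ne0$ and take

$$f(x)=\epsilon\,(0,\,-x_1x_3,\ x_1x_2),\qquad h(x)=x_1.$$

The pair $(X^2,X^3)$ diffuses in the plane while rotating with angular velocity $\epsilon X^1$, and we observe $X^1$. The signal does not explode, since $x\cdot f=0$. The Wong matrix is linear:

$$\omega_{12}=-\epsilon x_3,\qquad\omega_{13}=\epsilon x_2,\qquad\omega_{23}=2\epsilon x_1.$$

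Put $J=x_2\partial_3-x_3\partial_2$. Then $L=\frac12\Delta-\epsilon x_1J-\frac12x_1^2$, and

$$[L,x_1]=\partial_1,\qquad[L,\partial_1]=\epsilon J+x_1,\qquad[\partial_1,x_1]=1.$$

The operator $J$ commutes with $L$, $x_1$ and $\partial_1$. Therefore

$$E=\operatorname{span}\{L,\,1,\,x_1,\,\partial_1,\,J\}$$

is five dimensional. The symbol of $J$ is not constant, so Theorem 1(i) fails, however small $\epsilon$ is.

## 5 The classification in coordinates

Theorem 1 describes the algebra. We now use it to describe the filtering systems themselves.

Split the coordinates as $x=(u,w)\in\mathbb R^k\times\mathbb R^{n-k}$, with $0\le k\le n$. Consider operators of the form

$$\tilde L=\tfrac12\Delta+(Bu+\lambda(w))\cdot\nabla_u+v_0(w)\cdot\nabla_w+\tfrac12u\cdot Su+\mu(w)\cdot u+c_0(w). \tag{11}$$

Here $B$ and $S$ are constant $k\times k$ matrices, $S$ is symmetric, and $\lambda,\mu,v_0,c_0$ are smooth.

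For $\xi=(a,\ell)\in\mathbb R^k\times\mathbb R^k$, put

$$Z_\xi=a\cdot\nabla_u+\ell\cdot u,\qquad T\xi=(\ell-Ba,\ B^T\ell-Sa),\qquad\kappa(\xi)=\lambda(w)\cdot\ell-\mu(w)\cdot a.$$

A direct calculation gives

$$[\tilde L,Z_\xi]=Z_{T\xi}+\kappa(\xi). \tag{12}$$

**Definition 3.** The system (1) is *in normal form* if, in suitable orthonormal coordinates $(u,w)$:

(a) $h=Cu+h_0$ for a constant matrix $C$ and a constant vector $h_0$;

(b) $e^{-\psi}Le^{\psi}$ has the form (11) for some smooth function $\psi$;

(c) $\kappa(\xi)$ is independent of $w$ for every $\xi$ in $N$, the smallest $T$-invariant subspace containing $\{0\}\times\operatorname{Im}C^T$.

**Theorem 2 (Classification).** *A system whose drift has sublinear curl has a finite dimensional estimation algebra if and only if it is in normal form. Every system in normal form, whatever the growth of its drift, has $\dim E=\dim N+2$.*

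*Proof.* Suppose that the system is in normal form. The commutators $[Z_\xi,Z_{\xi'}]$ are constants. So by (12) and (c), $e^{-\psi}Ee^{\psi}$ is spanned by $\tilde L$, $1$ and the $Z_\xi$ with $\xi\in N$. This proves the second statement.

Conversely, suppose that $f$ has sublinear curl and $E$ is finite dimensional. The vectors $b$ occurring in Theorem 1(i) form a subspace, which we take to be the $u$ coordinate space. Choose operators $\partial_{u_j}+\beta_j\in\mathfrak n$ for $1\le j\le k$.

By Theorem 1(ii), the quantities $\theta_{ij}=\partial_{u_i}\beta_j-\partial_{u_j}\beta_i$ are constant. The Poincaré lemma in $u$, with $w$ as a parameter, gives a smooth $\psi$ such that

$$\beta_j+\partial_{u_j}\psi=\tfrac12\theta_{ij}u_i.$$

Conjugation by $e^\psi$ therefore turns each of the chosen operators into some $Z_\xi$.

A function $\phi\in\mathfrak n$ is affine. It depends only on $u$, because $\nabla\phi$ is the vector field of $\dot\phi\in\mathfrak n$. This proves (a), and shows that

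$$e^{-\psi}\,\mathfrak n\,e^{\psi}=\mathbb R1\oplus\{Z_\xi:\xi\in N'\}. \tag{13}$$

Here $N'$ is a subspace which contains $\{0\}\times\operatorname{Im}C^T$ and projects onto the first factor $\mathbb R^k$.

Write $e^{-\psi}Le^\psi=\frac12\Delta+v\cdot\nabla+c$. For $\xi=(a,\ell)\in N'$, its commutator with $Z_\xi$ is

$$\ell\cdot\nabla_u-\big((a\cdot\nabla_u)v\big)\cdot\nabla+v_u\cdot\ell-a\cdot\nabla_uc,$$

and this must belong to the space (13).

The first order terms show that $(a\cdot\nabla_u)v$ is a constant vector in the $u$ space. Every $a\in\mathbb R^k$ occurs, so $v=(Bu+\lambda(w),\,v_0(w))$. The zeroth order terms then show that $\nabla_u^2c$ is constant. This proves (b).

Finally, (12) shows that $N'$ is $T$-invariant and that $\kappa(\xi)$ is constant for each $\xi\in N'$. Since $N\subseteq N'$, this proves (c). ∎

**Remark 1.** The drifts themselves are recovered from a linear equation. Let $h$ and $\tilde L$ satisfy (a), (11) and (c), and put $v=(Bu+\lambda,v_0)$. The operator $e^\psi\tilde Le^{-\psi}$ has the form (2) exactly when its formal adjoint sends $1$ to $-\frac12|h|^2$. So the systems in normal form are precisely those with

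$$f=\nabla\log\varphi-v,\qquad\text{where }\varphi>0\text{ and }\ \tilde L^*\varphi+\tfrac12|h|^2\varphi=0.$$

When $k=n$ one recovers the Kalman and Beneš filters and the systems of maximal rank.

**Example 1.** The variables $u$ and $w$ need not decouple. Let $f=(0,\ x_1+\vartheta(x_3),\ 0)$ and $h=x_1$, with $\vartheta$ any smooth function. This system is in normal form with $u=(x_1,x_2)$, $\psi=0$ and $\lambda=(0,-\vartheta)$. Its estimation algebra is spanned by $L,1,x_1,\partial_1,\partial_2$.

## 6 Application to the Zakai equation

For a solvable estimation algebra one expects to solve (2) by the method of Wei and Norman [11]. The normal form lets us write down the answer directly.

**Theorem 3 (The explicit filter).** *Consider a system in normal form. Let $\rho_t$ be a smooth solution of the deterministic equation $\partial_t\rho=\tilde L\rho$ with $\rho_0=e^{-\psi}\sigma_0$. Define $\xi_t=(a_t,\ell_t)$ and $\gamma_t$ by $\xi_0=0$, $\gamma_0=0$ and*

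$$d\xi_t=T\xi_t\,dt+(0,\,C^TdY_t),$$

$$d\gamma_t=\big(\kappa(\xi_t)+\tfrac12|\ell_t|^2-\tfrac12a_t\cdot Sa_t\big)\,dt+h_0\cdot dY_t.$$

*Then*

$$\sigma_t(u,w)=\exp\big(\psi(u,w)+\gamma_t+\ell_t\cdot u\big)\,\rho_t(u+a_t,w) \tag{14}$$

*solves the Zakai equation (2) with initial condition $\sigma_0$.*

*Proof.* The process $\xi_t$ stays in $N$. So $\kappa(\xi_t)$ does not depend on $w$, and $\gamma_t$ is a scalar process.

Define $(G_t\rho)(u,w)=e^{\gamma_t+\ell_t\cdot u}\rho(u+a_t,w)$. Conjugation by $G_t$ replaces $u$ with $u+a_t$ and $\nabla_u$ with $\nabla_u-\ell_t$. Suppressing $t$, we obtain

$$\tilde L-G\tilde LG^{-1}=Z_{T\xi}+\kappa(\xi)-\tfrac12|\ell|^2+\ell\cdot Ba-\tfrac12a\cdot Sa.$$

The Stratonovich chain rule gives

$$(\circ\,dG)\,G^{-1}=d\gamma+u\cdot d\ell+da\cdot(\nabla_u-\ell).$$

By the equations for $\xi$ and $\gamma$, this equals $(\tilde L-G\tilde LG^{-1})\,dt+h\cdot dY$. Hence

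$$d(G\rho)=\tilde L(G\rho)\,dt+\sum_ih_i\,(G\rho)\circ dY^i.$$

Multiplying by $e^\psi$ gives (2). ∎

The function $\rho$ does not involve the observations and can be computed in advance. The scalar $\gamma_t$ disappears on normalization. Thus, whenever (14) lies in a class in which the Zakai equation characterizes the conditional law, the optimal filter is driven by one linear SDE of dimension $\dim N\le2n$.

## 7 Conclusions

For drifts of sublinear curl, Brockett's problem has the same answer in every dimension and for every linear rank.

- A finite dimensional estimation algebra is spanned by $L$ and by first order operators with constant symbols and scalar commutators. Its dimension is at most $2n+2$.
- The systems with such an algebra are exactly those in the normal form of Definition 3. This includes a complete classification when the Wong matrix is constant.
- For each of these systems the Zakai equation has the explicit solution (14).

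Once the curl grows linearly, rotations can enter the algebra, as in Section 4. A classification for unrestricted drifts will therefore need a larger normal form. We leave open whether allowing commuting infinitesimal isometries, in place of translations, is enough.
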